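\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\qcoh}{{\operatorname{\mathsf{--qcoh}}}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\newcommand{\bB}{\mathbf B}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Flat quasi-coherent sheaves as directed colimits, \\
via countable subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give a short elementary proof of a theorem of Positselski and
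\v S\v tov\'\i\v cek: on a countably quasi-compact, countably
quasi-separated scheme, the flat quasi-coherent sheaves form
an $\aleph_1$-accessible category, whose $\aleph_1$-presentable objects
are the locally countably presentable flat sheaves.
 The method is to shrink the structure sheaf together with a given flat
sheaf to countable size, and then to extend the scalars back.
 Neither the limit theorems for accessible categories nor
the Govorov--Lazard theorem is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\medskip

 Over a ring, the flat modules are the directed colimits of free modules
of finite rank, as shown by Govorov~\cite{Gov} and Lazard~\cite{Laz}.
 In the known substitutes for this description over a general scheme,
finiteness gives way to countability.
 Estrada, Guil Asensio, and Odaba\c s\i~\cite{EGO} found such
a substitute for quasi-compact semi-separated schemes having enough
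locally countably generated vector bundles.

 Positselski and \v S\v tov\'\i\v cek~\cite[Theorem~4.5]{PS} dispensed
with the vector bundles.
 They assume only that the scheme $X$, and the intersection of any two
of its affine open subschemes, can be covered by countably many affine
open subschemes.
 Their conclusion is that the category of flat quasi-coherent sheaves on
$X$ is $\aleph_1$-accessible, and that its $\aleph_1$-presentable
objects are exactly the locally countably presentable flat sheaves.
 Analogous results are now available for flat comodules~\cite{Pflcc} and
for ind-schemes~\cite{Pind}.

 The proof in~\cite{PS} starts from the Govorov--Lazard theorem and
a change of accessibility rank, which together settle the affine case.
 The category of flat sheaves is then assembled from categories of flat
modules by means of products, an isomorpher, and an equifier.
 The main burden is carried by the theorems that control
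the $\aleph_1$-presentable objects under these constructions.
 Those theorems originate with Ulmer~\cite{Ulm} and are proved
in~\cite{CR,RR,Pacc}.

 The purpose of this note is to prove the theorem, in the same
generality, by a direct construction.
 The only criterion of flatness we need is the equational one, and from
the theory of accessible categories we need only the definitions.

 Here is the idea.
 One cannot approximate a flat sheaf $\F$ by its countably presentable
subsheaves, since it may have no nonzero ones
(Remark~\ref{subsheaves-remark}).
 So we shrink the rings as well.
 For $U$ running over a suitable countable affine covering, we choose
countable subrings $A_U\subset\O(U)$ and countable $A_U$-submodules
$M_U\subset\F(U)$.
 Flatness and quasi-coherence both say that certain finite systems of
equations have solutions.
 By adjoining solutions, we can therefore make $M$ flat and
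quasi-coherent over~$A$.
 Both properties survive extension of scalars.
 Hence the modules $\O(U)\ot_{A_U}M_U$ form a locally countably
presentable flat sheaf, and $\F$ is the colimit of the sheaves so
obtained.
 Since all choices are made among the sections of $\O$ and $\F$,
the gluing maps are inherited, and there are no isomorphisms or cocycle
conditions to approximate.

 The ingredients of this argument are old.
 Adjoining solutions in countably many rounds is the proof of
the downward L\"owenheim--Skolem theorem, and a categorical form of such
an iteration also underlies the limit theorems in~\cite{Pacc}.
 Descending to small subrings and extending the scalars back is
the pattern of Noetherian approximation~\cite[\S\,8]{EGA4}.
 The closest precedent known to us is Waterhouse's approximation of
faithfully flat ring homomorphisms by ones between small
rings~\cite{Wat}; its countable form is recalled in~\cite{AB}.
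 For quasi-coherent sheaves, closure arguments were used by
Gabber~\cite[Tag~077N]{SP} and by Enochs and Estrada~\cite{EE}, and
elementary submodels by Cox~\cite{Cox}.
 These authors keep the structure sheaf fixed and produce subsheaves.
 Our contribution is the observation that shrinking both sheaves at once
yields the whole of~\cite[Theorem~4.5]{PS}.
 The results of~\cite{PS} on complexes and on cotorsion periodicity are
not discussed here.

 Section~\ref{preliminaries-secn} recalls the definitions and three
standard lemmas, with proofs.
 The countable subrings and submodules are constructed in
Section~\ref{models-secn}, and the theorem is deduced in
Section~\ref{colimits-secn}.

\Section{Preliminaries on Quasi-Coherent Sheaves}
\label{preliminaries-secn}

 Finite sets count as countable, and subrings contain the unit.
 A poset is \emph{$\aleph_1$-directed} if each of its countable subsets
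has an upper bound.
 An object $P$ of a category with $\aleph_1$-directed colimits is
\emph{$\aleph_1$-presentable} if $\Hom(P,{-})$ preserves these colimits.
 Such a category is \emph{$\aleph_1$-accessible} if it has a set of
$\aleph_1$-presentable objects from which every object can be obtained
as an $\aleph_1$-directed colimit~\cite[Definitions~1.13 and~2.1]{AR}.

 A module is \emph{countably presentable} if it is the cokernel of a map
between free modules of countable rank.
 A quasi-coherent sheaf $\F$ on a scheme $X$ is \emph{flat}
(respectively, \emph{locally countably presentable}) if
the $\O(W)$-module $\F(W)$ is flat (respectively, countably presentable)
for every affine open $W\subset X$.
 Flatness can be tested on any one affine open covering.
 We write $X\qcoh_\fl\subset X\qcoh$ for the categories of flat and of
all quasi-coherent sheaves.
 Taking sections over an affine open subscheme preserves colimits in
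$X\qcoh$, so $X\qcoh_\fl$ is closed under directed colimits in $X\qcoh$.

\begin{lem} \label{locality-lemma}
 Let $\G$ be a quasi-coherent sheaf such that the $\O(U)$-module $\G(U)$
is countably presentable for all $U$ in some affine open covering
of~$X$.
 Then $\G$ is locally countably presentable.
\end{lem}

\begin{proof}
 Let $W=\Spec R$ be open in $X$, and put $N=\G(W)$.
 Cover $W$ by finitely many principal open subsets $\Spec R_{f_i}$, each
lying in a member of the given covering.
 By base change, $N_{f_i}$ is countably presentable over $R_{f_i}$.
 If the localizations of an $R$-module at all the $f_i$ are countably
generated, then the numerators of their generators generate the module.
 So there is a surjection $P\rarrow N$ with $P$ free of countable rank.
 Its kernel $K$ has countably generated localizations $K_{f_i}$ by
Schanuel's lemma, and hence is countably generated as well.
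\end{proof}

 For the rest of the paper, $X$ is \emph{countably quasi-compact} and
\emph{countably quasi-separated}.
 This means that $X$, as well as the intersection of any two affine open
subschemes of $X$, is a countable union of affine open subschemes.

 We fix a countable affine open covering $\bB$ of $X$ such that
\emph{the intersection of any two members of\/ $\bB$ is a union of
members of\/~$\bB$}.
 To obtain one, start with any countable affine open covering, adjoin
a countable affine open covering of each pairwise intersection, repeat
this step, and take the union over all the steps.

 A \emph{cartesian family} consists of $\O(U)$-modules $N_U$,
\,$U\in\bB$, together with transitive $\O(U)$-linear restriction maps
$N_U\rarrow N_V$ for $V\subset U$ in $\bB$, such that the induced maps
$\O(V)\ot_{\O(U)}N_U\rarrow N_V$ are bijective.
 A morphism of cartesian families is a collection of linear maps
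commuting with the restrictions.

\begin{lem} \label{gluing-lemma}
 The functor $\F\longmapsto(\F(U))_{U\in\bB}$ is an equivalence between
$X\qcoh$ and the category of cartesian families.
\end{lem}

\begin{proof}
 This is ordinary gluing of sheaves~\cite[Tag~00AK]{SP}
(cf.~\cite[Lemma~4.1]{PS}).
 A morphism of families amounts to morphisms $\G|_U\rarrow\F|_U$,
\,$U\in\bB$, compatible with passage to smaller members of~$\bB$.
 These agree on the overlaps, which are unions of members of $\bB$,
so they glue uniquely.
 Thus the functor is fully faithful.

 Given a cartesian family $(N_U)$, let $\N_U$ be the sheaf on $U$
associated with~$N_U$.
 The restriction maps give transitive isomorphisms
$\phi_{UW}\colon\N_U|_W\rarrow\N_W$ for $W\subset U$ in~$\bB$.
 For $U$, $V\in\bB$, the isomorphisms $\phi_{VW}^{-1}\phi_{UW}$, where
$W\in\bB$ lies in $U\cap V$, are compatible with shrinking~$W$.
 So they glue to an isomorphism
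$\theta_{UV}\colon\N_U|_{U\cap V}\rarrow\N_V|_{U\cap V}$.
 The identity $\theta_{VT}\theta_{UV}=\theta_{UT}$ holds on every
$W\in\bB$ inside $U\cap V\cap T$, and these $W$ cover $U\cap V\cap T$.
 Hence the $\N_U$ glue to a quasi-coherent sheaf on~$X$.
 Its family of sections is $(N_U)$, because $\theta_{UV}=\phi_{UV}$ for
$V\subset U$.
\end{proof}

\begin{lem} \label{presentable-lemma}
 A locally countably presentable quasi-coherent sheaf $\G$ is\/
$\aleph_1$-presentable in $X\qcoh$.
\end{lem}

\begin{proof}
 By Lemma~\ref{gluing-lemma}, the group $\Hom_X(\G,\F)$ is the kernel of
a map
$$
 \prod_{U\in\bB}\Hom_{\O(U)}(\G(U),\F(U))\rarrow
 \prod_{V\subset U\text{ in }\bB}\Hom_{\O(U)}(\G(U),\F(V)).
$$
 After a countable presentation of $\G(U)$ is chosen, each factor
becomes the kernel of a map between countable powers of $\F(U)$ or
of~$\F(V)$.
 Kernels and countable products of abelian groups commute with
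$\aleph_1$-directed colimits, so $\Hom_X(\G,{-})$ does too.
\end{proof}

\Section{Countable Models of a Flat Quasi-Coherent Sheaf}
\label{models-secn}

 We use the equational criterion of flatness in the following
form~\cite[Tag~00HK]{SP}.
 A module $M$ over a ring $A$ is flat if and only if every finite
relation $\sum_i a_im_i=0$ with $a_i\in A$ and $m_i\in M$ is
\emph{trivial in $(A,M)$}, that is, there are finitely many elements
$c_{ij}\in A$ and $n_j\in M$ such that
$$
 m_i=\sum\nolimits_j c_{ij}n_j \ \text{ for all $i$}
 \qquad\text{and}\qquad
 \sum\nolimits_i a_ic_{ij}=0 \ \text{ for all $j$}.
$$

 Fix a flat quasi-coherent sheaf $\F$ on~$X$.
 By a \emph{section} we mean an element of $\O(U)$ or of $\F(U)$ for
some $U\in\bB$.
 A \emph{countable subsystem} $(A,M)$ consists of countable subrings
$A_U\subset\O(U)$ and countable $A_U$-submodules $M_U\subset\F(U)$,
\,$U\in\bB$, such that restriction takes $A_U$ into $A_V$ and $M_U$ into
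$M_V$ whenever $V\subset U$.
 As $\bB$ is countable, any countable set of sections generates
a countable subsystem under the ring operations, the module operations,
and the restrictions.

 A countable subsystem $(A,M)$ is called a \emph{countable model} of
$\F$ if
\begin{enumerate}
\item[(i)] the $A_U$-module $M_U$ is flat for every $U\in\bB$;
\item[(ii)] the map $A_V\ot_{A_U}M_U\rarrow M_V$, \
$b\ot m\longmapsto b\cdot m|_V$, is bijective for all $V\subset U$
in~$\bB$.
\end{enumerate}

\begin{prop} \label{models-prop}
 Every countable set of sections is contained in a countable model
of~$\F$.
\end{prop}

\begin{proof}
 We claim that any countable subsystem $(A,M)$ is contained in
a countable subsystem $(A',M')$ meeting the following requirements for
all $V\subset U$ in $\bB$ (all sums are finite):
\begin{enumerate}
\item[(a)] every relation $\sum_i a_im_i=0$ with $a_i\in A_U$ and
$m_i\in M_U$ is trivial in $(A'_U,M'_U)$;
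\item[(b)] every $m\in M_V$ has the form $\sum_i b_i\cdot m_i|_V$ with
$b_i\in A'_V$ and $m_i\in M'_U$;
\item[(c)] if $\sum_i b_i\cdot m_i|_V=0$ with $b_i\in A_V$ and
$m_i\in M_U$, then $\sum_i b_i\ot m_i=0$ in $A'_V\ot_{A'_U}M'_U$.
\end{enumerate}
 There are only countably many instances of (a)--(c), since $\bB$, $A$,
and $M$ are countable.
 It therefore suffices to show that each instance holds as soon as
$(A',M')$ contains a suitable finite set of additional sections.

 For~(a), this is the equational criterion for the flat $\O(U)$-module
$\F(U)$.
 For~(b), it is the surjectivity of the isomorphism
$\O(V)\ot_{\O(U)}\F(U)\rarrow\F(V)$.
 For~(c), the injectivity of the same map gives $\sum_i b_i\ot m_i=0$ in
$\O(V)\ot_{\O(U)}\F(U)$.
 By the construction of the tensor product, the element
$\sum_i(b_i,m_i)$ of the free abelian group on $\O(V)\times\F(U)$ is
then a finite integral combination of elements of the forms
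\begin{gather*}
 (b+b',m)-(b,m)-(b',m), \qquad (b,m+m')-(b,m)-(b,m'), \\
 (b\cdot a|_V,\,m)-(b,\,am),
\end{gather*}
where $a\in\O(U)$, \ $b,b'\in\O(V)$, and $m,m'\in\F(U)$.
 Once $(A',M')$ contains the finitely many sections occurring here,
the same combination shows that $\sum_i b_i\ot m_i$ vanishes in
$A'_V\ot_{A'_U}M'_U$.
 The claim is proved.

 Now start with the countable subsystem $(A^0,M^0)$ generated by
the given sections, and apply the claim repeatedly to obtain a chain
$(A^0,M^0)\subset(A^1,M^1)\subset\dotsb$.
 Its union $(A,M)$ is a countable subsystem.
 Any finitely many sections of the union lie in some $(A^n,M^n)$, and
the requirements concerning them are met in $(A^{n+1},M^{n+1})$.
 Hence (a)--(c) hold with $(A',M')=(A,M)$.
 Then (a) gives~(i) by the equational criterion, while (b) and~(c) are
the surjectivity and the injectivity in~(ii).
\end{proof}

\Section{Flat Quasi-Coherent Sheaves as Directed Colimits}
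\label{colimits-secn}

 It remains to extend the scalars.
 The following statement is~\cite[Theorem~4.5]{PS}; it includes
the quasi-compact quasi-separated case~\cite[Theorem~3.5]{PS}.

\begin{thm} \label{main-theorem}
 Let $X$ be a countably quasi-compact, countably quasi-separated scheme.
 Then \par
\textup{(a)} every flat quasi-coherent sheaf on $X$ is
an\/ $\aleph_1$-directed colimit of locally countably presentable flat
quasi-coherent sheaves; \par
\textup{(b)} an object of $X\qcoh_\fl$ is\/ $\aleph_1$-presentable in
$X\qcoh_\fl$ if and only if it is locally countably presentable; \par
\textup{(c)} the category $X\qcoh_\fl$ is\/ $\aleph_1$-accessible.
\end{thm}

\begin{proof}
 Part~(a).
 Let $\F$ be a flat quasi-coherent sheaf, and let $\Xi$ be the set of
its countable models, ordered by inclusion.
 Countably many models comprise only countably many sections, so $\Xi$
is $\aleph_1$-directed by Proposition~\ref{models-prop}.

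 For $\xi=(A,M)\in\Xi$ and $U\in\bB$, put
$$
 \F_\xi(U)=\O(U)\ot_{A_U}M_U,
$$
with the restriction maps $r\ot m\longmapsto r|_V\ot m|_V$.
 This is a cartesian family, because by condition~(ii)
$$
 \O(V)\ot_{\O(U)}\F_\xi(U)\simeq
 \O(V)\ot_{A_V}(A_V\ot_{A_U}M_U)\simeq
 \O(V)\ot_{A_V}M_V=\F_\xi(V).
$$
 By Lemma~\ref{gluing-lemma}, it defines a quasi-coherent
sheaf~$\F_\xi$.
 The $A_U$-module $M_U$ is flat by condition~(i), and it is countably
presentable, being a countable module over a countable ring.
 Extension of scalars preserves both properties.
 So $\F_\xi$ is flat and, by Lemma~\ref{locality-lemma}, locally
countably presentable.

 Inclusions of models make $(\F_\xi)_{\xi\in\Xi}$ a diagram, and
the multiplication maps $r\ot m\longmapsto rm$ are compatible morphisms
$\F_\xi\rarrow\F$.
 We check that $\varinjlim_\xi\F_\xi(U)\rarrow\F(U)$ is bijective for
every $U\in\bB$.
 It is surjective, since every element of $\F(U)$ belongs to a model.
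 Suppose that $t=\sum_i r_i\ot m_i\in\F_\xi(U)$ satisfies
$\sum_i r_im_i=0$.
 By Proposition~\ref{models-prop}, some model $\eta\supset\xi$ contains
all the~$r_i$.
 The image of $t$ in $\F_\eta(U)$ is then $1\ot\sum_i r_im_i=0$.
 Thus $\F=\varinjlim_{\xi\in\Xi}\F_\xi$.

 Part~(b).
 The ``if'' follows from Lemma~\ref{presentable-lemma}, as $X\qcoh_\fl$
is closed under directed colimits in $X\qcoh$.
 Conversely, if $\F$ is $\aleph_1$-presentable in $X\qcoh_\fl$, then
the identity of $\F=\varinjlim_\xi\F_\xi$ factors through some $\F_\xi$.
 So $\F$ is a direct summand of $\F_\xi$, and direct summands of
countably presentable modules are countably presentable.

 Part~(c).
 Up to isomorphism, there is only a set of cartesian families of
countably presentable modules.
 By Lemma~\ref{gluing-lemma}, the same is true of locally countably
presentable sheaves.
 As $X\qcoh_\fl$ has directed colimits, (c) follows from (a) and~(b).
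\end{proof}

\begin{rem} \label{subsheaves-remark}
 The morphisms $\F_\xi\rarrow\F$ need not be injective, and this cannot
be avoided, as a standard example shows.
 Let $S$ be an uncountable set, $R$ the ring of functions
$S\rarrow\mathbb F_2$ that are constant outside a finite set, and
$I\subset R$ the ideal of finitely supported functions.
 The module $R/I\simeq\mathbb F_2$ is flat, since $R$ is a Boolean ring.
 It is not countably presentable, since $I$ is not countably generated.
 So its only countably presentable submodule is zero.
\end{rem}

\begin{rem}
 The two variants recorded in~\cite[Remark~4.6]{PS} have the same proof.
 First, let $\kappa$ be an uncountable regular cardinal.
 Replace ``countable'' by ``of cardinality less than~$\kappa$'' and
$\aleph_1$ by $\kappa$ throughout, keeping the length $\omega$ of
the iterations that construct $\bB$ and the models.
 This proves the $\kappa$-version of Theorem~\ref{main-theorem} for
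$\kappa$-quasi-compact, $\kappa$-quasi-separated schemes.
 Second, omit condition~(i) and requirement~(a) from
Section~\ref{models-secn}.
 The argument then applies to every quasi-coherent sheaf $\F$.
 It shows that, for such schemes, the cocomplete category $X\qcoh$ is
$\kappa$-accessible, that is, locally $\kappa$-presentable.
\end{rem}

\bigskip

\end{document}
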